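\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf\Psi}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of Theorem \ref{#1}:}}

\title{A canonical eigenbasis of the discrete Fourier transform:\\
optimal Hermite approximation and fast algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hardy's decay condition singles out one orthonormal eigenbasis of the $N$-point discrete Fourier transform (DFT). We prove that its $n$-th vector is exponentially close to the $n$-th Hermite function for all $n\le(\pi/4-\delta)N$, and that no choice of eigenvectors can improve either the constant $\pi/4$ or the exponential rate. We also prove that a vector can be expanded in this basis, to polynomial accuracy, in $O(N\log^3N)$ operations. Finally, we obtain a discrete fractional Fourier transform that is exactly unitary and additive, equals the DFT at order one, has the same optimal accuracy, and can be evaluated with exponentially small error in $O(N\log N)$ operations.
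\end{abstract}

\section{Introduction and the main results}

Does the discrete Fourier transform (DFT) have an orthonormal eigenbasis that is canonical, that follows the Hermite functions as closely as eigenvectors can, and that can be used at nearly the speed of the fast Fourier transform (FFT)? Versions of this question go back to Dickinson and Steiglitz \cite{DS}, Gr\"unbaum \cite{Gru} and Mehta \cite{Meh}; see \cite{Kuz} for its history. Much of the interest comes from the fractional Fourier transform. A discrete version of that transform should be unitary, additive in the order, equal to the DFT at order one and close to the continuous transform \cite{CKO}, and it should have a fast algorithm. In this paper we answer the question affirmatively and construct such a transform.

We begin with the continuous objects. The Hermite functions $\psi_n$, defined by
\begin{equation}\label{gen}
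\sum_{n\ge0}\psi_n(x)\frac{z^n}{\sqrt{n!}}=\pi^{-1/4}e^{-x^2/2+\sqrt2xz-z^2/2},
\end{equation}
form an orthonormal basis of $L_2(\R)$. They satisfy $\cF\psi_n=(-i)^n\psi_n$, where $\cF f(x)=(2\pi)^{-1/2}\int e^{-ixy}f(y)\,dy$. The fractional Fourier transform of order $\alpha$ is given by $\cF^\alpha\psi_n=e^{-i\pi\alpha n/2}\psi_n$. Let $V_n$ be the complex span of $\psi_0,\dots,\psi_n$. Hardy's theorem \cite{Har} says that $f\in V_n$ if and only if
\begin{equation}\label{hardy}
|f(x)|+|\cF f(x)|=O\big((1+|x|)^ne^{-x^2/2}\big).
\end{equation}

Kuznetsov and Kwa\'snicki \cite{KK} noted that \eqref{hardy} characterizes the Hermite functions among orthonormal eigenbases. Replacing it by a bound on the support, they obtained a unique eigenbasis of the DFT, which is generated in $O(N^2)$ operations and approximates each fixed $\psi_n$ with error $O(N^{-1+\epsilon})$. Somma \cite{Som} showed that the sampled Hermite functions with $n\le cN$, for some constant $c>0$, are orthonormal eigenvectors up to exponentially small errors; see also \cite{JIS}.

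On the computational side, FFT-based methods such as that of Ozaktas et al.\ \cite{OAKB} approximate $\cF^\alpha$, but they are not exactly unitary and additive. Transforms defined through eigenvectors have these two properties, but are normally applied in $O(N^2)$ operations \cite{STK,OKP}. Fast changes of basis are available for the eigenvectors of Erseghe and Cariolaro \cite{EC}, which are not modelled on Hermite functions. They are also available for eigenvectors of tridiagonal matrices \cite{GE,Tyg}, which in this setting come from low-order finite differences. We know of no earlier result that combines an exact eigenbasis, exponential accuracy and a fast algorithm, or that determines the limit of the attainable accuracy.

Our approach is to keep condition \eqref{hardy} unchanged and to carry it to the discrete setting by periodization. We use the following notation. Let $N\ge2$ and
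\[
\omega=2\pi/N,\qquad h=\sqrt\omega,\qquad L=Nh=2\pi/h,\qquad
I_N=\{k\in\Z:-N/2<k\le N/2\}.
\]
Vectors $\ba\in\C^N$ are indexed by $I_N$ and extended $N$-periodically to $\Z$. They carry the Euclidean inner product and norm, and matrices carry the operator norm. The DFT is
\[
F\ba(l)=N^{-1/2}\sum_{k\in I_N}e^{-i\omega kl}\ba(k).
\]
A rapidly decaying function $f$ gives two vectors, by sampling and by periodization:
\[
Sf(k)=\sqrt h\,f(hk),\qquad \Pi f(k)=\sqrt h\sum_{p\in\Z}f(hk+pL),\qquad k\in I_N .
\]
The Poisson summation formula gives $F\Pi=\Pi\cF$. We put $\bP_n=S\psi_n$ and $\bM_n=\Pi\psi_n$. For $0\le n<N$ we put $\nu(n)=n$, except that $\nu(N-1)=N$ when $N$ is even. The letter $C$ denotes absolute constants, which may change from line to line.

\begin{theorem}\label{thm_basis}
Up to signs, there is exactly one orthonormal basis $\{\bH_n\}_{0\le n<N}$ of $\R^N$ such that, for every $n\le N-2$, we have $\bH_n=\Pi f_n$ with a continuous function $f_n$ satisfying \eqref{hardy}. It is obtained by Gram--Schmidt orthogonalization of $\{\bM_{\nu(n)}\}_{0\le n<N}$, and $F\bH_n=(-i)^{\nu(n)}\bH_n$.
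\end{theorem}

\begin{definition}
We call $\{\bH_n\}$, with the signs produced by the Gram--Schmidt process, the \emph{theta basis} of $\R^N$.
\end{definition}

The eigenvectors $\bM_n$ are due to Mehta \cite{Meh}. They are not orthogonal \cite{Ruz}. Their linear independence, raised as a question in \cite{AKW}, follows quickly from classical facts about theta functions. Orthogonalizing Hermite-like eigenvectors is also an old idea \cite{PYT}. Our contribution lies in the four theorems below.

The first of them takes the place of the three-term recurrence for $x\psi_n(x)$. It says that the position variable is almost a band matrix in the theta basis, uniformly in $N$. It holds for all indices, including those for which $\bH_n$ does not resemble a Hermite function.

\begin{theorem}\label{thm_band}
For $0\le m,n<N$ and $r=|m-n|\ge1$ we have
\[
\Big|\sum_{k\in I_N}e^{i\omega k}\,\bH_m(k)\bH_n(k)\Big|\le (C/r)^{r/4}.
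\]
\end{theorem}

To describe the accuracy of the basis, define for $0\le t\le1$ and $0\le n\le\pi N/4$
\[
\Phi(t)=\sqrt{1-t}-t\operatorname{artanh}\sqrt{1-t},\qquad
E_n=\exp\Big(-\frac{\pi N}{4}\,\Phi\Big(\frac{4n}{\pi N}\Big)\Big),
\]
with $\Phi(0)=1$. The function $\Phi$ is decreasing, and its expansion in powers of $\sqrt{1-t}$ shows that $\frac23(1-t)^{3/2}\le\Phi(t)\le(1-t)^{3/2}$.

\begin{theorem}\label{thm_conv}
\begin{itemize}
\item[(i)] For $0\le n\le\pi N/4$ we have $\|\bH_n-\bP_n\|\le CE_n$.
\item[(ii)] Let $d(n,N)$ be the distance from $\bP_n$ to the set of all eigenvectors of $F$, and let $N\to\infty$ with $4n/(\pi N)\to t<\infty$. If $0<t<1$, then
\[
N^{-1}\log d(n,N)\to-\tfrac{\pi}{4}\Phi(t).
\]
If $t>1$, then $\liminf d(n,N)>0$.
\end{itemize}
\end{theorem}

Thus $\|\bH_n-\bP_n\|\to0$ whenever $(\pi N/4-n)/N^{1/3}\to+\infty$. For example, $E_{600}<10^{-31}$ when $N=1024$. By part (ii), no eigenvectors, orthogonal or not, achieve a better exponential rate or a larger proportion of the indices. The number $\pi/4$ is the proportion of the time-frequency square $[-L/2,L/2]^2$ covered by its inscribed disc.

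Our last two results concern algorithms. As usual for fast transforms, we count exact arithmetic operations, and we allow constants that do not depend on the input vector to be computed in advance.

\begin{theorem}\label{thm_fast}
Let $\mathsf H$ be the orthogonal matrix with rows $\bH_0,\dots,\bH_{N-1}$ and let $0<\epsilon\le1/10$. There is a matrix $\widetilde{\mathsf H}$ with $\|\widetilde{\mathsf H}-\mathsf H\|\le\epsilon$ such that $\widetilde{\mathsf H}$ and its transpose can be applied to a vector in
\[
O\big(N\log N\,\log^2(N/\epsilon)\big)
\]
operations.
\end{theorem}

In particular, the discrete fractional Fourier transform
\[
F^\alpha=\sum_{n<N}e^{-i\pi\alpha\nu(n)/2}\,\bH_n\bH_n^T,\qquad\alpha\in\R,
\]
can be applied with error $N^{-A}$, for any fixed $A$, in $O(N\log^3N)$ operations. Theorem \ref{thm_conv} shows that the vectors of large index carry no Hermite information, so we are free to change their frequencies. For an integer $m$, define $F^\alpha_m$ by the same formula, but with $\nu(n)$ replaced by its residue in $\{0,1,2,3\}$ modulo $4$ for all $n>m$. This removes the extra logarithms.

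\begin{theorem}\label{thm_frft}
Let $0\le m\le\pi N/4-N^{1/3}$.
\begin{itemize}
\item[(i)] The matrices $F_m^\alpha$ are unitary, $F_m^\alpha F_m^\beta=F_m^{\alpha+\beta}$ and $F_m^1=F$.
\item[(ii)] For all $\alpha\in\R$ and $f\in V_m$ we have $\|F_m^\alpha Sf-S\cF^\alpha f\|\le C\sqrt N E_m\|f\|_2$.
\item[(iii)] For all $\alpha\in\R$ and $\ba\in\C^N$, the vector $F_m^\alpha\ba$ can be computed with error at most $CNE_m\|\ba\|$ using an absolutely bounded number of DFTs of length $N$ and $O(N)$ further operations. The only data needed are $\bP_{m-1},\bP_m,\bP_{m+1}$ and $O(N)$ values of elementary functions.
\end{itemize}
Statements (i) and (ii) also hold for $F^\alpha$.
\end{theorem}

For $m=\lfloor(\pi/4-\delta)N\rfloor$ both errors are exponentially small in $N$. The range and the exponential rate in (ii) are optimal for any family that equals $F$ at order one, because $\|F\bP_n-(-i)^n\bP_n\|\ge\sqrt2\,d(n,N)$. We do not analyze rounding errors or the cost of the precomputation in Theorem \ref{thm_fast}, and we do not know whether $F^\alpha$ itself can be applied in $O(N\log N)$ operations.

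There are three further sections. Section \ref{sec_basis} constructs the basis and proves Theorems \ref{thm_basis} and \ref{thm_band}. Section \ref{sec_conv} contains the proof of Theorem \ref{thm_conv}, and Section \ref{sec_alg} presents the two algorithms.

\section{Constructing the theta basis}\label{sec_basis}

We use the Bargmann representation on the torus; see \cite{LV,ABH}. Let $\cT$ be the space of entire functions satisfying
\begin{equation}\label{quasi}
\theta(w+\lambda)=e^{\pi N\bar\lambda(w+\lambda/2)}\theta(w),\qquad\lambda\in\{1,i\}.
\end{equation}
For $\theta\in\cT$, the function $\theta^*(w)=|\theta(w)|e^{-\pi N|w|^2/2}$ is periodic with respect to the lattice $\Z+i\Z$. For $X\subset\C$ we write $\|\theta\|_X^2=\sqrt{2N}\int_X(\theta^*)^2\,dA$, and we let $Q$ be the unit square centred at $0$. For $\ba\in\C^N$ define
\[
\theta_\ba(w)=\sum_{k\in\Z}\ba(k)\,e^{-\pi k^2/N+2\pi kw-\pi Nw^2/2},\qquad
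Z\ba(k)=e^{i\omega k}\ba(k).
\]

\begin{lemma}\label{lem_theta}
\begin{itemize}
\item[(i)] The map $\ba\mapsto\theta_\ba$ is a linear bijection of $\C^N$ onto $\cT$, and $\|\theta_\ba\|_Q=\|\ba\|$.
\item[(ii)] We have $\theta_\ba^{(n)}(0)=0$ if and only if $\langle\ba,\bM_n\rangle=0$.
\item[(iii)] We have $\theta^*_{Z\ba}(w)=\theta^*_\ba(w+i/N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Relation \eqref{quasi} with $\lambda=i$ says that $\theta(w)e^{\pi Nw^2/2}$ has period $i$, so that it equals a series $\sum c_ke^{2\pi kw}$. The relation with $\lambda=1$ then says that $c_ke^{\pi k^2/N}$ is $N$-periodic. This gives the bijection. Next, for real $x,y$,
\[
\theta_\ba^*(x+iy)=\Big|\sum_{k\in\Z}\ba(k)e^{-\pi(k-Nx)^2/N}e^{2\pi iky}\Big|.
\]
This proves (iii). Integrating the square first in $y$ and then in $x$ gives $\|\ba\|^2\int_\R e^{-2\pi Nx^2}dx=\|\ba\|^2/\sqrt{2N}$, which completes (i). Finally, \eqref{gen} with $z=\sqrt{\pi N}\,w$ yields
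\[
\theta_\ba(w)=\pi^{1/4}h^{-1/2}\sum_{n\ge0}\langle\ba,\bM_n\rangle\frac{(\pi N)^{n/2}w^n}{\sqrt{n!}},
\]
and (ii) follows.
\end{proof}

Let $\sigma$ be the Weierstrass sigma function of the lattice $\Z+i\Z$. It is entire, its zeros are simple and lie exactly at the lattice points, and
\begin{equation}\label{sigma}
\sigma(w+\lambda)=-e^{\pi\bar\lambda(w+\lambda/2)}\sigma(w),\qquad\lambda\in\{1,i\}.
\end{equation}

\proofof{thm_basis}
Suppose that $\ba$ is orthogonal to $\bM_{\nu(n)}$ for all $n<N$. Then $\theta_\ba$ vanishes to order at least $N-1$ at the lattice points. Hence $g=\theta_\ba/\sigma^N$ has at most simple poles, all on the lattice, and $g(w+1)=g(w+i)=(-1)^Ng(w)$.

If $N$ is odd, then also $\theta_\ba^{(N-1)}(0)=0$. So $g$ is entire and bounded, hence constant, and the sign change forces $g=0$. If $N$ is even, then $g$ is an elliptic function with at most one simple pole per cell, hence constant. Since $\theta^{(N)}_\ba(0)=0$, again $g=0$. In both cases $\ba=0$, so the real vectors $\bM_{\nu(n)}$ form a basis.

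By Hardy's theorem, the condition in the statement means that $\bH_n$ lies in the span of $\bM_0,\dots,\bM_n$ for $n\le N-2$. Together with orthonormality, this determines all $N$ vectors up to signs, and the Gram--Schmidt vectors satisfy it. Finally, $F\bM_n=(-i)^n\bM_n$, and eigenvectors of $F$ with different eigenvalues are orthogonal. The Gram--Schmidt process therefore only combines vectors with the same eigenvalue.
\qed

\medskip
By Lemma \ref{lem_theta}, $\theta_{\bH_m}$ has a zero of order at least $m$ at the origin, and $Z$ acts as a translation by $\delta:=i/N$. To prove Theorem \ref{thm_band}, we move most of this multiple zero from $0$ to $\delta$ while hardly changing the function. In the next two lemmas, $l$ and $s$ are integers, and
\[
1600\le l\le s\le N,\qquad \rho=\sqrt{s/(lN)}\le l^{-1/2}\le1/40 .
\]

\begin{lemma}\label{lem_disc}
If $\theta\in\cT$ vanishes to order at least $s$ at $0$, then
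\[
\|\theta\|_{\{|w|<2\rho\}}\le(36/l)^{l/2}\|\theta\|_Q .
\]
\end{lemma}

\begin{proof}
Let $R=\frac12\sqrt{s/N}\le\frac12$. For $k\ge s$ we have
\[
\int_{|w|<2\rho}|w|^{2k}e^{-\pi N|w|^2}dA\le\Big(\frac{2\rho}{R}\Big)^{2k+2}e^{\pi NR^2}\int_{|w|<R}|w|^{2k}e^{-\pi N|w|^2}dA .
\]
The factor in front of the last integral is at most $(16e^{\pi/4}/l)^s\le(36/l)^l$. The monomials are orthogonal on both discs, and the larger disc lies in $Q$, so the claim follows from the Taylor expansion of $\theta$.
\end{proof}

\begin{lemma}\label{lem_mult}
There is an elliptic function $g$ with periods $1$ and $i$ such that its poles lie on the lattice and have order at most $s+l$, it has a zero of order at least $s$ at $\delta$, and
\[
|g(w)-1|\le(C/l)^{l/2}\qquad\text{for }w\in Q,\ |w|\ge\rho .
\]
\end{lemma}

\begin{proof}
Let $P(x)$ be the Taylor polynomial of degree $l$ of $(1-x)^{-s}$, and write $P(\delta z)=\prod_{j=1}^l(1-u_jz)$. Taking logarithms in $(1-\delta z)^sP(\delta z)=1+O(z^{l+1})$, we obtain
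\begin{equation}\label{power}
s\delta^k+\sum_{j=1}^lu_j^k=0,\qquad1\le k\le l .
\end{equation}
We first bound the numbers $u_j$. Let $x_0=l/(s+l)$ and $|x|\le x_0/5$. Since the Taylor coefficients of $(1-x)^{-s}$ are positive,
\[
|(1-x)^{-s}-P(x)|\le5^{-l}(1-x_0)^{-s}\le(e/5)^l<e^{-l/5}\le|(1-x)^{-s}| .
\]
So $P$ has no zeros in this disc, and $|u_j|\le5/(Nx_0)\le10\rho^2$. We also have $|\delta|\le\rho^2$ and $s|\delta|=l\rho^2$. Therefore
\begin{equation}\label{power2}
\Big|s\delta^k+\sum_{j=1}^lu_j^k\Big|\le2l(10\rho^2)^k,\qquad k\ge1 .
\end{equation}

Now define
\[
g(w)=\Big(\frac{\sigma(w-\delta)}{\sigma(w)}\Big)^s\,\prod_{j=1}^l\frac{\sigma(w-u_j)}{\sigma(w)} .
\]
This function is elliptic by \eqref{sigma} and the case $k=1$ of \eqref{power}, and it has the required zero and poles.

Fix $w\in Q$ with $|w|\ge\rho$. The function $\sigma(w)/w$ has no zeros on $\frac32Q$. Hence
\[
\log\frac{\sigma(w-u)}{\sigma(w)}=\sum_{k\ge1}c_k(w)u^k
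\]
is analytic and bounded by an absolute constant in the disc $|u|\le\rho/2$, so that $|c_k(w)|\le C(2/\rho)^k$. The points $\delta$ and $u_j$ lie in this disc. By \eqref{power} and \eqref{power2},
\[
|\log g(w)|=\Big|\sum_{k>l}c_k(w)\Big(s\delta^k+\sum_ju_j^k\Big)\Big|\le Cl\sum_{k>l}(20\rho)^k\le Cl\,(400/l)^{l/2}.
\]
The right-hand side is bounded for $l\ge1600$, and the estimate for $g-1$ follows.
\end{proof}

\proofof{thm_band}
The sum in question equals $\langle Z\bH_m,\bH_n\rangle$. It is symmetric in $m,n$ and has modulus at most $1$. So we may assume that $m=n+r$ and that $l=\lfloor r/2\rfloor\ge1600$. Put $s=m-l$, and note that $s\ge l$ and $s\ge n+1$.

Let $\theta=\theta_{\bH_m}$ and let $g$ be the function from Lemma \ref{lem_mult}. The zeros of $\theta$ on the lattice cancel the poles of $g$, so $g\theta\in\cT$. Write $g\theta=\theta_\bb$. Since $\theta_\bb$ vanishes to order at least $s$ at $\delta$, the function $\theta_{Z\bb}$ vanishes to that order at $0$. Thus $Z\bb$ is orthogonal to $\bM_0,\dots,\bM_n$, and hence to $\bH_n$. It follows that
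\[
|\langle Z\bH_m,\bH_n\rangle|\le\|\bH_m-\bb\| .
\]

Let $D=\{|w|<\rho\}$ and $\kappa=(36/l)^{l/2}\le1/2$. Lemma \ref{lem_disc} gives $\|\theta\|_D\le\kappa$. Since $D\subset\{|w-\delta|<2\rho\}$, the same lemma applied to $\theta_{Z\bb}$ gives $\|\theta_\bb\|_D\le\kappa\|\bb\|$. Therefore
\[
\|\bH_m-\bb\|\le\|(g-1)\theta\|_{Q\setminus D}+\|\theta\|_D+\|\theta_\bb\|_D
\le(C/l)^{l/2}+\kappa\big(2+\|\bH_m-\bb\|\big).
\]
We conclude that $\|\bH_m-\bb\|\le(C/l)^{l/2}$, which is at most $(C/r)^{r/4}$ after enlarging $C$.
\qed

\section{Convergence of the vectors $\bH_n$ to Hermite functions}\label{sec_conv}

We start with estimates that hold uniformly on $V_n$.

\begin{lemma}\label{lem_tail}
Let $0\le n\le\pi N/4$ and $u=\sqrt{1-4n/(\pi N)}$, and assume that $Nu^3\ge1$. For every $f\in V_n$ with $\|f\|_2=1$:
\begin{itemize}
\item[(i)] $|f(x)|\le u^{-1/4}E_n\,e^{-uL(|x|-L/2)/2}$ for $|x|\ge L/2$;
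\item[(ii)] $\|\Pi f-Sf\|\le CE_n$;
\item[(iii)] $\big|\,\|\Pi f\|^2-1\big|\le CE_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Mehler's formula with $r=(1-u)/(1+u)$ reads
\[
\sum_{j\ge0}r^j\psi_j(x)^2=\big(\pi(1-r^2)\big)^{-1/2}e^{-ux^2}.
\]
Since $1-r^2\ge u$, the Cauchy--Schwarz inequality gives $|f(x)|\le u^{-1/4}r^{-n/2}e^{-ux^2/2}$, where $r^0=1$. Now (i) follows from $x^2\ge L^2/4+L(|x|-L/2)$ and $r^{-n/2}e^{-uL^2/8}=E_n$.

For $p\ne0$, the points $hk+pL$ with $k\in I_N$ are spaced by $h$ and lie at distance at least $L/2+(|p|-1)L$ from the origin. We have $Lh=2\pi$ and $L^2=2\pi N$, so (i) gives
\[
\Big(h\sum_{k\in I_N}|f(hk+pL)|^2\Big)^{1/2}
\le\frac{\sqrt h\,u^{-1/4}E_n\,e^{-\pi Nu(|p|-1)}}{(1-e^{-2\pi u})^{1/2}}
\le\frac{CE_n\,e^{-\pi(|p|-1)}}{(Nu^3)^{1/4}} .
\]
Summing over $p$ proves (ii). It also shows that $h\sum_{k\notin I_N}|f(hk)|^2\le CE_n^2$.

Let $g=\cF f$, which is again a unit vector in $V_n$. By the Poisson and Plancherel formulas,
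\[
h\sum_{k\in\Z}|f(hk)|^2=1+\sum_{q\ne0}\int_\R g(x+qL)\overline{g(x)}\,dx .
\]
For each $x$, at least one of $|x|$ and $|x+qL|$ is at least $|q|L/2$. By (i), the $q$-th term is therefore bounded in modulus by
\[
2\Big(\int_{|x|\ge|q|L/2}|g|^2\Big)^{1/2}\le C(Nu^3)^{-1/4}E_n\,e^{-\pi(|q|-1)/2}.
\]
Hence $\|Sf\|^2=1+O(E_n)$, and (iii) follows from (ii).
\end{proof}

For the lower bounds we need the Plancherel--Rotach formulas \cite[Theorem 8.22.9]{Sze}, in the following form. For fixed $c>0$, uniformly in $|x|\le(1-c)\sqrt{2n+1}$,
\begin{equation}\label{PR1}
\psi_n(x)=\sqrt{2/\pi}\,(2n+1-x^2)^{-1/4}\big(\sin s_n(x)+O(1/n)\big),
\end{equation}
where $s_n'(x)=\sqrt{2n+1-x^2}$. Uniformly for $\phi$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{PR2}
\log\big|\psi_n(\sqrt{2n+1}\cosh\phi)\big|=-n(\sinh\phi\cosh\phi-\phi)+O(\log n).
\end{equation}

\proofof{thm_conv}
(i) First assume that $Nu^3\ge1$ and $n\le N-2$. By Lemma \ref{lem_tail}(iii) and polarization, there is an absolute constant $C_0$ such that
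\[
|\langle\Pi f,\Pi g\rangle-\langle f,g\rangle|\le C_0E_n\|f\|_2\|g\|_2,\qquad f,g\in V_n .
\]
Assume also that $C_0E_n\le1/2$. Then $\|\bM_n\|=1+O(E_n)$, and the projection of $\bM_n$ onto $\Pi V_{n-1}$ has norm at most $2C_0E_n$. So $\|\bH_n-\bM_n\|\le CE_n$, and Lemma \ref{lem_tail}(ii) gives the claim.

If one of our three assumptions fails, then $E_n$ is bounded below by an absolute constant. (If $n>N-2$, then $N\le4$.) In that case it is enough to note that
\[
\|\bP_n\|^2\le\int\psi_n^2+h\int|(\psi_n^2)'|\le1+2h\sqrt{n+1/2}\le C .
\]

(ii) Let $0<t<1$. The upper bound for $d(n,N)$ follows from (i). An eigenvector with eigenvalue other than $\lambda=(-i)^n$ is orthogonal to $\bH_n$, so its distance from $\bP_n$ is at least $1-o(1)$. It remains to consider vectors $\ba$ with $F\ba=\lambda\ba$.

Put $x_0=h\lceil N/2\rceil$ and $\gamma=\sqrt h\,|\psi_n(x_0)|$. Formula \eqref{PR2}, with $\cosh\phi\to t^{-1/2}$, gives $N^{-1}\log\gamma\to-\frac\pi4\Phi(t)$. On $[x_0,\infty)$ the function $\psi_n$ has no zeros, tends to zero and satisfies $\psi_n''=(x^2-2n-1)\psi_n$. The maximum principle gives
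\[
|\psi_n(x)|\le|\psi_n(x_0)|e^{-\kappa(x-x_0)},\qquad \kappa=\sqrt{x_0^2-2n-1},
\]
and $\kappa h\to\pi\sqrt{1-t}>0$. The vector $\bR=\bM_n-\bP_n$ is made up of the samples $\sqrt h\,\psi_n(hk)$ with $k\notin I_N$. By the geometric decay just shown, its $\ell^1$ norm is $O(\gamma)$, so every entry of $F\bR$ is $O(\gamma/\sqrt N)$. On the other hand, at $k_0=\lfloor N/2\rfloor$ the term $\sqrt h\,\psi_n(-x_0)$ dominates, and $|\bR(k_0)|=(1+o(1))\gamma$. Since $F-\lambda$ annihilates both $\ba$ and $\bM_n$,
\[
2\|\bP_n-\ba\|\ge\|(F-\lambda)\bP_n\|=\|(F-\lambda)\bR\|\ge(1+o(1))\gamma .
\]
This is the required lower bound.

Now let $t>1$ and $R=\sqrt t/2>1/2$. By \eqref{PR1}, uniformly in $k\in I_N$ and with $y=k/N$,
\[
\bP_n(k)=\sqrt{\frac{2}{\pi N}}\;\frac{\sin\phi_k+o(1)}{(R^2-y^2)^{1/4}},\qquad
\phi_{k+1}-\phi_k=2\pi\sqrt{R^2-y^2}+o(1).
\]
For every continuous $g$ we have $N^{-1}\sum_kg(k/N)e^{2i\phi_k}\to0$. Indeed, on a block of $K$ consecutive indices the sum is, up to $o(1)$, geometric with ratio $\exp(4\pi i\sqrt{R^2-y^2})$. This ratio equals $1$ for only finitely many $y$, so it suffices to let $N\to\infty$ and then $K\to\infty$.

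Let $d\mu=\pi^{-1}(R^2-y^2)^{-1/2}dy$ on $[-\frac12,\frac12]$. Turning products of sines into sums, we find that for each fixed integer $j$
\begin{align*}
\sum_{k\in I_N}e^{i\omega jk}\bP_n(k)^2&\to\int e^{2\pi ijy}\,d\mu(y),\\
\sum_{k\in I_N}\bP_n(k+j)\bP_n(k)&\to\int\cos\big(2\pi j\sqrt{R^2-y^2}\big)\,d\mu(y).
\end{align*}
Every eigenvector $\ba$ satisfies $|F\ba(k)|=|\ba(k)|$, and hence
\[
\sum_k\ba(k+j)\overline{\ba(k)}=\sum_ke^{i\omega jk}|\ba(k)|^2 .
\]
If $d(n,N)\to0$ along a subsequence, the two limits above must therefore agree for all $j$. Then, as a measure on $\R/\Z$, $\mu$ equals the average of its images under $y\mapsto\pm\sqrt{R^2-y^2}$. This is impossible, because $\mu$ has a bounded density, while the images have unbounded densities near $\pm R$.
\qed

\section{Fast computation with the theta basis}\label{sec_alg}

Theorem \ref{thm_band} shows that $\mathsf H$ is close to the eigenvector matrix of a narrow band matrix. We exploit this by the divide-and-conquer method of Cuppen \cite{Cup} and of Gu and Eisenstat \cite{GE}, which was extended to rank-structured matrices in \cite{VXCB}. The next lemma is a version of the fast multipole method of Greengard and Rokhlin \cite{GR}, with translations performed by the FFT as in \cite{GR2}. We include a proof because our nodes can be very unevenly distributed.

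\begin{lemma}\label{lem_fmm}
Let $x_1,\dots,x_M,y_1,\dots,y_M\in(-2,2)$ and let $p\ge2$ be an integer. Suppose that every interval of length $N^{-2}$ contains at most $p$ of the $y_j$. Let $W$ be a matrix such that $G_{ij}=(x_i-y_j)W_{ij}$ has rank at most $q$, where $q\ge1$, and $|G_{ij}|\le4$. Then there is a matrix $\widetilde W$ with $|\widetilde W_{ij}-W_{ij}|\le CN^22^{-p}$ that can be applied in $O\big(qM(p+\log N\log p)\big)$ operations.
\end{lemma}

\begin{proof}
Bisect $[-2,2)$ repeatedly into half-open intervals, until their length is at most $N^{-2}/7$. There are $O(\log N)$ levels. Let $7I$ be the interval concentric with $I$ and seven times as long. Call $I$ \emph{heavy} if $7I$ contains more than $p$ of the $y_j$. The parent of a heavy interval is heavy, and no interval of the last level is heavy. Each level has at most $7M/p$ heavy intervals.

Call two intervals of the same level \emph{linked} if they are neither equal nor adjacent, but their parents are equal or adjacent. If $I'$ is linked to $I$, then $I'\subset7I$. Call a pair $(i,j)$ \emph{far} if $x_i\in I$ and $y_j\in I'$ for some linked intervals $I,I'$ with $I$ heavy. These intervals are then unique.

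Suppose that $(i,j)$ is not far, and let $I$ be the largest non-heavy interval containing $x_i$. Either $I=[-2,2)$, or $y_j$ lies in the parent of $I$ or in a neighbour of that parent. In both cases $y_j\in7I$. So each row has at most $p$ such pairs. For these we put $\widetilde W_{ij}=W_{ij}$, at a total cost of $O(Mp)$.

For a far pair, let $c,c'$ be the centres of $I,I'$ and let $\ell$ be their length. We have $|c-c'|\ge2\ell$, so the truncated geometric series
\begin{equation}\label{kernel}
K_{ij}=\sum_{\substack{a,b\ge0\\a+b<p}}\frac{(-1)^a(a+b)!}{(c-c')^{a+b+1}}\,\frac{(x_i-c)^a}{a!}\,\frac{(y_j-c')^b}{b!}
\end{equation}
differs from $1/(x_i-y_j)$ by at most $2^{-p}/\ell\le CN^22^{-p}$. Put $\widetilde W_{ij}=G_{ij}K_{ij}$, and put $K_{ij}=0$ for pairs that are not far. Since $G$ is a sum of $q$ matrices of rank one, it remains to apply $K$ to $q$ vectors $v$.

Call $I'$ \emph{active} if $I'\subset7I$ for a heavy interval $I$ of the same level. There are $O(Mp^{-1}\log N)$ active intervals, and their parents are active. We proceed in three steps.
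\begin{itemize}
\item[(a)] Compute the moments $\sum_{y_j\in I'}v_j(y_j-c')^b/b!$, $b<p$, of all active intervals. Each $y_j$ contributes directly to the smallest active interval containing it, and moments are then passed from children to parents.
\item[(b)] For each heavy $I$ and each $I'$ linked to it, use \eqref{kernel} to convert the moments of $I'$ into a polynomial in the basis $(x-c)^a/a!$, $a<p$.
\item[(c)] Pass these polynomials down the tree of heavy intervals, adding them along the way. For each $i$, evaluate at $x_i$ the polynomial of the smallest heavy interval containing $x_i$, if there is one.
\end{itemize}
The work on individual points is $O(Mp)$. A change of centre in (a) or (c) is a product with a $p\times p$ Toeplitz matrix. A conversion in (b) is, up to signs, a product with a $p\times p$ Hankel matrix. Each costs $O(p\log p)$ operations by the FFT, so their total cost is $O(M\log N\log p)$.
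\end{proof}

\proofof{thm_fast}
Put $\Lambda=\log(N/\epsilon)$ and $\eta=\epsilon N^{-3}$. The numbers $d_k=\cos(\omega(k+1/4))$, $k\in I_N$, are well separated: for $k\ne l$,
\[
|d_k-d_l|=2\Big|\sin\frac{\pi(k+l+1/2)}N\,\sin\frac{\pi(k-l)}N\Big|\ge\frac4{N^2}.
\]
The real symmetric matrix $A=\mathsf H\operatorname{diag}(d_k)\mathsf H^T$ has the columns of $\mathsf H$ as eigenvectors, and its entries are $\operatorname{Re}\big(e^{i\omega/4}\langle Z\bH_m,\bH_n\rangle\big)$. Let $B$ be obtained from $A$ by replacing the entries with $|m-n|>b$ by zero. By Theorem \ref{thm_band}, we have $\|A-B\|\le\eta$ for some positive integer $b=O(\Lambda/\log\Lambda)$.

Each eigenvalue of $B$ lies within $\eta$ of its own $d_k$. If $v$ is a corresponding unit eigenvector and $\mu$ is the eigenvalue, then $\|(A-\mu)v\|\le\eta$, while the other eigenvalues of $A$ are at distance at least $3/N^2$ from $\mu$. After a choice of sign, $v$ therefore lies within $\eta N^2/2$ of the $k$-th column of $\mathsf H$. So $B$ has an orthogonal eigenvector matrix $U$ with $\|U-\mathsf H\|\le\epsilon/2$.

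Bisect the index set $\{0,\dots,N-1\}$ repeatedly, as evenly as possible, down to single points. For each resulting interval $J$, diagonalize the principal submatrix as $B_J=U_JD_JU_J^T$ with $U_J$ orthogonal. Take $U_J=U$ for the whole set and $U_J=1$ for single points. If $J$ has halves $J'$ and $J''$, put
\[
W_J=(U_{J'}\oplus U_{J''})^TU_J .
\]
Then $U$ is a product of $\lceil\log_2N\rceil$ block-diagonal orthogonal matrices whose nontrivial blocks are the $W_J$. Moreover,
\[
(D_{J'}\oplus D_{J''})W_J-W_JD_J=(U_{J'}\oplus U_{J''})^T\big(B_{J'}\oplus B_{J''}-B_J\big)U_J .
\]
The right-hand side has rank at most $2b$ and norm at most $4$, since $\|B\|<2$.

An interval of length $N^{-2}$ contains at most one eigenvalue of $B$. The matrix $B_J\oplus B_{J^c}$ differs from $B$ by a matrix of rank at most $4b$. By interlacing, such an interval contains at most $8b+1$ eigenvalues of $B_J$. So Lemma \ref{lem_fmm} applies to $W_J$ with $q=2b$ and any $p\ge8b+1$, and it approximates each of the $\lceil\log_2N\rceil$ factors within $CN^32^{-p}$ in norm. For a suitable $p=O(\Lambda)$, the product $\widetilde{\mathsf H}$ of the approximations is within $\epsilon/2$ of $U$.

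Applying one factor costs $O(Nb\Lambda\log\Lambda)=O(N\Lambda^2)$ operations, which gives the stated bound. The algorithm uses only additions and multiplications by constants, so running it backwards applies the transpose at the same cost, up to a constant factor.
\qed

\medskip
We turn to Theorem \ref{thm_frft}, and from now on we assume that $0\le m\le\pi N/4-N^{1/3}$. Then $m\le N-2$, and Lemma \ref{lem_tail} applies with $n=m$ and $u\ge N^{-1/3}$. We call a linear map \emph{fast} if it can be applied using an absolutely bounded number of DFTs of length $N$ and $O(N)$ further operations. Every $N\times N$ Toeplitz matrix is fast, since it embeds in a circulant of size $2N$.

The map in the next lemma is a variant of the algorithm of Ozaktas et al.\ \cite{OAKB}. What we need is an error bound on the whole of $V_m$.

\begin{lemma}\label{lem_chirp}
For each $\alpha\in\R$ there is a fast map $\Gamma_\alpha$ such that
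\[
\|\Gamma_\alpha Sf-S\cF^\alpha f\|\le CNE_m\|f\|_2,\qquad f\in V_m .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$. By Lemma \ref{lem_tail}(i),
\begin{equation}\label{tau}
\sqrt h\sum_{x\in(h/2)\Z,\ |x|\ge L/2}|f(x)|\le C\sqrt h\,u^{-5/4}E_m\le CN^{1/6}E_m=:\tau .
\end{equation}
The same bound holds for $\cF f$.

We first recover the samples of $g(x)=f(x-h/2)$. Let $D=\operatorname{diag}(e^{-i\omega l/2})_{l\in I_N}$, so that $S\cF g=DS\cF f$. If $k\notin I_N$, then $|k|\ge N/2$ and $|k-1/2|\ge N/2$. By \eqref{tau}, each of the four approximations in
\[
FSg\approx F\Pi g=\Pi\cF g\approx S\cF g=DS\cF f\approx D\Pi\cF f=DF\Pi f\approx DFSf
\]
has error at most $\tau$. Hence $\|F^{-1}DFSf-Sg\|\le4\tau$.

Suppose that $\alpha\in[\frac12,\frac32)$ and put $\phi=\pi\alpha/2$, so that $\sin\phi\ge1/\sqrt2$. The operator $\cF^\alpha$ has the well-known kernel
\[
K(x,y)=\sqrt{\frac{1-i\cot\phi}{2\pi}}\,\exp\Big(\frac{i(x^2+y^2)\cos\phi-2ixy}{2\sin\phi}\Big).
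\]
With $\ba'=F^{-1}DF\ba$, define
\[
\Gamma_\alpha\ba(k)=\frac h2\sum_{l\in I_N}\Big(K(hk,hl)\,\ba(l)+K(hk,hl-h/2)\,\ba'(l)\Big).
\]
Since $-2xy=(x-y)^2-x^2-y^2$, each of the two matrices here is a Toeplitz matrix multiplied on both sides by diagonal matrices. So $\Gamma_\alpha$ is fast. The entries of both matrices are $O(h)$, so their norms, and that of $\Gamma_\alpha$, are $O(\sqrt N)$.

Take $\ba=Sf$. Replacing $\ba'$ by $Sg$ changes $\Gamma_\alpha\ba$ by $O(\sqrt N\tau)$ in norm. Extending the sums to all $l\in\Z$ changes it by a further $O(\tau)$. By the Poisson summation formula, the $k$-th entry then becomes
\[
\sqrt h\,\frac h2\sum_{y\in(h/2)\Z}K(hk,y)f(y)=\sqrt h\sum_{q\in\Z}\gamma_{k,q}\,\cF^\alpha f(hk+2qL\sin\phi),
\]
where $|\gamma_{k,q}|=1$ and $\gamma_{k,0}=1$. For $q\ne0$, the argument on the right has modulus at least $L/2+(\sqrt2-1)|q|L$. We apply Lemma \ref{lem_tail}(i) to $\cF^\alpha f\in V_m$, and see that these terms form a vector of norm at most $C\sqrt{Nh}\,u^{-1/4}E_m\le CN^{1/3}E_m$. This proves the lemma for $\alpha\in[\frac12,\frac32)$.

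In general, write $\alpha\equiv\beta+j\pmod4$ with $\beta\in[\frac12,\frac32)$ and $j\in\{0,1,2,3\}$, and put $\Gamma_\alpha=\Gamma_\beta F^j$. The claim follows from $\|F^jSf-S\cF^jf\|\le2\tau$ and $\|\Gamma_\beta\|=O(\sqrt N)$.
\end{proof}

The remaining ingredient is a fast projection onto the first $m+1$ basis vectors. An analogous projection for Slepian vectors was constructed in \cite{KZW}. Here it comes from the Christoffel--Darboux formula.

\proofof{thm_frft}
Part (i) follows at once from Theorem \ref{thm_basis}.

Let $X$ and $Y$ be the matrices with columns $\bP_0,\dots,\bP_m$ and $\bH_0,\dots,\bH_m$, respectively. Theorem \ref{thm_conv}(i) and Lemma \ref{lem_tail} give
\begin{equation}\label{XY}
\|X-Y\|\le C\sqrt NE_m,\qquad\|X\|\le C .
\end{equation}
Let $\Delta=\operatorname{diag}(e^{-i\pi\alpha n/2})_{n\le m}$. If $f=\sum_{n\le m}c_n\psi_n$, then $Sf=Xc$ and $S\cF^\alpha f=X\Delta c$. On the other hand, $F_m^\alpha Y=F^\alpha Y=Y\Delta$. So (ii) follows from \eqref{XY}, for both families.

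For (iii), let $W^\alpha$ be the elementary fractional power of the DFT considered in \cite{DS}, which multiplies the eigenspace of $(-i)^j$ by $e^{-i\pi\alpha j/2}$ for $j=0,1,2,3$:
\[
W^\alpha=\frac14\sum_{j=0}^3\sum_{s=0}^3e^{-i\pi\alpha j/2}\,i^{js}F^s .
\]
This map is unitary and fast, and by the definition of $F_m^\alpha$,
\begin{equation}\label{split}
F_m^\alpha=Y\Delta Y^T+W^\alpha(I-YY^T).
\end{equation}
By the Christoffel--Darboux formula, the matrix $P=XX^T$ has entries
\begin{align*}
P_{kl}&=\sqrt{\frac{m+1}{2\omega}}\;\frac{\bP_{m+1}(k)\bP_m(l)-\bP_m(k)\bP_{m+1}(l)}{k-l},\qquad k\ne l,\\
P_{kk}&=(m+1)\bP_m(k)^2-\sqrt{m(m+1)}\;\bP_{m-1}(k)\bP_{m+1}(k),
\end{align*}
where $\bP_{-1}=0$. So $P$ can be applied with two Toeplitz products and a few diagonal multiplications, and it is fast. The algorithm returns
\[
\Gamma_\alpha P\ba+W^\alpha(\ba-P\ba).
\]
We have $P\ba=Sf$, where $f\in V_m$ has coefficient vector $X^T\ba$, and thus $\|f\|_2\le C\|\ba\|$. By Lemma \ref{lem_chirp}, $\Gamma_\alpha P\ba$ differs from $X\Delta X^T\ba$ by at most $CNE_m\|\ba\|$. By \eqref{XY}, replacing $X$ by $Y$ in $X\Delta X^T$ and in $P$ causes an additional error of at most $C\sqrt NE_m\|\ba\|$. Comparison with \eqref{split} completes the proof.
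\qed

\end{document}
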